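\documentclass{article}
\usepackage{amsmath,amssymb,booktabs}

\title{Wehrl entropy of states with mod $n$ symmetry and a sharp uncertainty relation for kaleidoscope states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sharp entropic uncertainty relation is derived for single-mode states with mod $n$ symmetry. Among all states whose photon number equals $k$ modulo $n$, $0\le k\le n-1$, the Wehrl entropy is smallest for the number state $|k\rangle$, the small-amplitude limit of the kaleidoscope of coherent states. The excess entropy is at least a universal constant times the infidelity with $|k\rangle$. For odd states the minimum is $1+\gamma$, where $\gamma$ is Euler's constant. For $n\ge3$ the same state minimizes all R\'enyi--Wehrl entropies of order at most two. Two-sided bounds for kaleidoscope states are written in terms of mod $n$ exponential functions.
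\end{abstract}

\section{Introduction}

Symmetric superpositions of coherent states at the vertices of a regular $n$-gon \cite{bb} contain only photon numbers with one residue $k$ modulo $n$. Ko\c{c}ak and Pashaev \cite{kp} described these kaleidoscope states by mod $n$ exponential functions. They computed the Heisenberg uncertainty product, which tends to $\hbar(k+\frac12)$ at small amplitude, and named entropy among the characteristics still to be described. The Heisenberg product grows without bound as the $n$ peaks move apart, although the phase-space area they occupy stays finite. This area is measured by the Wehrl entropy $S$ \cite{wehrl}.

Lieb proved that $S\ge1$ \cite{lieb}, and Carlen showed that only coherent states give equality \cite{carlen}. The bound was extended to all convex functionals \cite{ls} and to states of given von Neumann entropy \cite{dp}, and it was made stable in \cite{fnt}. None of these results is sharp in a sector with $k\ge1$, which contains no coherent state. There the entropy has been evaluated on particular families, such as number states \cite{orl} and cat states \cite{mir,tang}, and it tends to $1+\log n$ for well separated kaleidoscope states \cite{jex,mir}. We know of no earlier determination of its minimum. Here we find the minimum for all $n$ and $k$, over all states of the sector. These include the cat, trinity and quartet states, and the states of definite photon number modulo $n$ used in rotation-symmetric codes \cite{gcb}.

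We start from the level-set method of Nicola and Tilli \cite{nt} and Kulikov \cite{kul}; see also \cite{frank}. That method proves majorization, which is false in our problem. We adapt it to ring-shaped level sets and combine it with a bound on the second moment. For odd states this bound is degenerate, and a variational argument is added. All decimal numbers below are rounded values of explicit expressions.

\subsection{Phase invariance and Wehrl entropy}

Let $n\ge2$, $0\le k\le n-1$, $q^2=e^{2\pi i/n}$, $x=|z|^2$ and $d\Omega=d^2z/\pi$. Areas are measured by $d\Omega$. The sector $\mathcal H_k$ is spanned by the number states $|k+nl\rangle$, $l\ge0$. In the Fock--Bargmann representation its unit vectors are entire functions
\[
f(z)=\sum_{j\equiv k}c_j\frac{z^j}{\sqrt{j!}},\qquad f(q^2z)=q^{2k}f(z).
\]
We put $p_j=|c_j|^2$, $p=p_k$ and $\bar N=\sum jp_j$. The Husimi function and the Wehrl entropy are
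\[
u=|f|^2e^{-x}\le1,\qquad S=-\int u\log u\,d\Omega .
\]
For a density matrix $\rho$ one takes $u(z)=\langle\bar z|\rho|\bar z\rangle$. The number state $|k\rangle$ has
\[
u_k=\frac{x^ke^{-x}}{k!},\qquad S_k=1+k+\log k!-k\psi(k+1),
\]
where $\psi$ is the digamma function.

Our main result is that \emph{every density matrix supported in $\mathcal H_k$ satisfies}
\begin{equation}\label{main}
S\ \ge\ S_k+\frac1{300}\bigl(1-\langle k|\rho|k\rangle\bigr).
\end{equation}
\emph{If $(n,k)\ne(2,1)$, then $1/300$ can be replaced by $1/40$, and moreover}
\begin{equation}\label{renyi}
\int u^r d\Omega\le\int u_k^r\,d\Omega\quad(1<r\le2),\qquad
\int u^r d\Omega\ge\int u_k^r\,d\Omega\quad(0<r<1).
\end{equation}
Thus $|k\rangle$ is the only minimizer, and the minimum grows like $\frac12\log(2\pi ek)$. By convexity it is enough to consider pure states, and in proving (\ref{main}) we may assume $S<\infty$.

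\section{Mod $n$ Husimi functions}

\subsection{Husimi function of the number state}

Let $T=\max u_k=k^ke^{-k}/k!$ and write levels as $t=Te^{-\tau}$. For $k\ge1$ and $t<T$, the set $\{u_k>t\}$ is a ring $x_-(t)<x<x_+(t)$. Denote its area by $\mu_k=x_+-x_-=2ky$, and set $x_\pm(T)=k$. Then $x_+/x_-=e^{2y}$, so that
\[
x_+-k=ky(1+L),\qquad k-x_-=ky(1-L),\qquad 0<L=\coth y-\frac1y<\frac y3 .
\]
Differentiating $u_k(x_\pm)=t$ gives
\begin{equation}\label{sigk}
\sigma_k\equiv\frac{d\mu_k}{d\tau}=\frac k{x_+-k}+\frac k{k-x_-}=\frac2{y(1-L^2)} .
\end{equation}
As $\tau$ grows, $\sigma_k$ decreases from $\infty$ to $1$. Hence $\mu_k$ is concave in $\tau$, and $\sigma_k=n$ at a single level $t_*=Te^{-\tau_*}$.

From $d\tau/dy=ky(1-L^2)$ we get $1-y^2/18\le2\tau/(ky^2)\le1$. For $n\ge3$, the equation $y_*(1-L^2)=2/n$ gives first $y_*<0.71$ and then $2/n\le y_*\le2.12/n$. Therefore, for $n\ge3$ and with $\varrho=1.015$,
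\begin{equation}\label{top}
\frac k{n^2}<\tau_*\le\frac{9k}{4n^2},\qquad
\sqrt{8k\tau}\le\mu_k\le\varrho\sqrt{8k\tau}\quad(0\le\tau\le\tau_*).
\end{equation}

\subsection{Second moment}

Expanding $f^2$ and applying the Cauchy--Schwarz inequality to each coefficient, as in \cite{burbea}, we obtain
\[
\int u^2d\Omega=\frac12\sum_M\Bigl|\sum_{i+j=M}c_ic_j\sqrt{2^{-M}\tbinom Mi}\Bigr|^2
\le\frac12\sum_{l\ge0}P_l\sum_{i+j=2k+nl}p_ip_j ,
\]
where, for $M=2k+nl$,
\[
P_l=2^{-M}\sum_{i\equiv k}\binom Mi=\frac1n\sum_{|s|<n/2}(-1)^{sl}\cos^M\frac{\pi s}n .
\]
The last form is the discrete Fourier transform and holds for $M>0$. For odd $l$ the sum alternates, so $P_l\le1/n$. For even $l\ge2$ it is at least $1/n$ and does not increase with $l$. Thus $P_l\le P_2$ for all $l\ge1$, and
\begin{equation}\label{second}
\Lambda\equiv\int(u_k^2-u^2)\,d\Omega\ \ge\ G\,(1-p^2),\qquad G=\frac{P_0-P_2}2,
\end{equation}
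with
\[
P_0=4^{-k}\binom{2k}k,\qquad P_2=4^{-k-n}\left[\binom{2k+2n}{k+n}+2\binom{2k+2n}k\right].
\]
Both terms of $P_2$ decrease with $n$, so $G$ increases with $n$. For odd states, $(n,k)=(2,1)$, we have $G=0$ and
\begin{equation}\label{odd2}
\int u^2d\Omega\le\frac14 ,
\end{equation}
with equality for every odd cat state.

\section{Level curves of mod $n$ Husimi functions}

In this section $k\ge1$, so that $u(0)=0$. Let $\mu(t)$ be the area of $\{u>t\}$, and put $\sigma=-t\mu'(t)$. The function $u$ is real analytic and vanishes at infinity, so it has finitely many critical values in each interval $[\epsilon,1]$. Hence $\mu$ is continuous, and at every regular level $0<t<\max u$ the coarea formula gives
\[
\sigma=\frac1\pi\oint_{u=t}\frac{ds}{|\nabla\log u|}.
\]

\subsection{Open and closed levels}

Suppose that a component $\Gamma$ of $\{u=t\}$ encloses area $A$ and $m$ zeros of $f$, counted with multiplicity. The outward flux of $\nabla\log u$ through $\Gamma$ is $4\pi(m-A)$, and the normal derivative has constant sign. By the Cauchy--Schwarz and isoperimetric inequalities, $\Gamma$ contributes to $\sigma$ at least
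\begin{equation}\label{curve}
\frac1\pi\,\frac{(\mathrm{length}\ \Gamma)^2}{4\pi|A-m|}\ \ge\ \frac A{|A-m|}.
\end{equation}
For the outer boundary of a component of $\{u>t\}$ we have $A>m$, so its contribution is at least $1$.

Call a level \emph{closed} if $\{u>t\}$ contains a loop winding around the origin, and \emph{open} otherwise. There is a threshold $t_c$ such that levels below it are closed and levels above it are open. At every regular level one of the following holds:
\begin{itemize}
\item[(a)] the level is open and $\sigma\ge n$;
\item[(b)] the level is closed, $t\le pT$, and $\sigma\ge k/X+k/(\mu-X)$ for some $X\in(0,\mu)$ with $X\le k-x_-(t/p)$;
\item[(c)] the level is closed and $\sigma\ge\max\{4(k+n)/\mu,\ 1+(k+n)/\mu\}$.
\end{itemize}

To prove this, suppose that a component of $\{u>t\}$ is mapped to itself by a rotation $q^{2s}\ne1$. It then contains a path from some $z$ to $q^{2s}z$, and the rotated copies of this path form a loop winding around the origin. At an open level the components therefore come in orbits of size $n$, which gives (a).

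At a closed level, the component of $\{u<t\}$ containing the origin is bounded. Let $\Gamma_-$ be its outer boundary. Let $C$ be the component of $\{u>t\}$ adjacent to $\Gamma_-$, and $\Gamma_+$ the outer boundary of $C$. These curves enclose areas $A_\pm$ and numbers of zeros $m_+\ge m_-$. The quantities $X=m_--A_-$ and $Y=A_+-m_+$ are positive. Since $f$ has no zeros in $C$, the total flux through its boundary shows that $X+Y\le\mu$. By (\ref{curve}),
\[
\sigma\ge\frac{A_-}X+\frac{A_+}Y=\frac{m_-}X+\frac{m_+}Y .
\]
The curve $\Gamma_-$ is invariant under rotation by $q^2$, so either $m_-=k$ or $m_-\ge k+n$. In the second case (c) follows, because $X<m_-$.

If $m_-=k$, then $f/z^k$ has no zeros inside $\Gamma_-$. Let $z=\sum_{j\ge1}b_jw^j$ map the unit disc conformally onto the interior of $\Gamma_-$. Average the identity
\[
\log t=\log|f/z^k|^2+k\log x-x
\]
over $|w|=1$. The first two terms have means $\log(p/k!)$ and $k\log|b_1|^2$, while the mean of $x$ is at least $|b_1|^2$. Hence $t\le p\,u_k(|b_1|^2)$, with $u_k$ regarded as a function of $x$. It follows that $t\le pT$ and $A_-=\sum j|b_j|^2\ge|b_1|^2\ge x_-(t/p)$. This proves (b).

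\subsection{Comparison with the number state}

We use the following comparison principle. \emph{Let $\nu>0$ be continuous and piecewise smooth on $(0,t']$, and let $\sigma\ge-t\nu'$ at almost every level where $0<\mu<\nu$. If $\mu(t')\ge\nu(t')$, then $\mu\ge\nu$ on $(0,t']$.} Indeed, $\mu-\nu$ is nonincreasing wherever it is negative, so it cannot come back to zero.

The hypothesis holds for $\nu=\mu_k$ at levels $t<T$ below $t_0=\max(t_c,t_*)$. In case (a) we have $t\le t_*$, so $\sigma\ge n\ge\sigma_k$. In case (b), the function $1/X+1/(\mu_k-X)$ decreases on $(0,\mu_k/2]$, and $X\le k-x_-(t)\le\mu_k/2$. This gives $\sigma\ge\sigma_k$ by (\ref{sigk}). In case (c), the inequality $n>k$ gives $\sigma\ge\max\{4/y,1+1/y\}$. For $y\le2$ we have $L\le2/3$ and $\sigma_k\le3.6/y$. For $y\ge2$,
\[
\sigma_k\le1+\frac1{2y-1}+\frac{2y}{e^{2y}-1-2y}\le1+\frac2{3y}+\frac2{7y}<1+\frac1y .
\]
Writing $D=\mu-\mu_k$, we conclude that
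\begin{equation}\label{cross}
t'\le t_0,\quad t'<T,\quad D(t')\ge0\qquad\Longrightarrow\qquad D\ge0\ \text{ on }(0,t'].
\end{equation}

\subsection{Truncated second moments}

Define the convex function $\Phi_t(s)=s^2-(s-t)_+^2$, and put
\[
V(t)=\int\bigl[\Phi_t(u)-\Phi_t(u_k)\bigr]d\Omega=2\int_0^\infty\min(s,t)\,D(s)\,ds .
\]
Then $V(0)=V'(0)=0$, $V''=-2D$, and $V(t)\le-\Lambda$ for $t\ge T$. For $n\ge3$ we shall prove that
\begin{equation}\label{Vneg}
V(t)\le0\qquad\text{for all }t>0 .
\end{equation}
Here we draw three consequences from the opposite assumption. Sections 5 and 6 show that they are contradictory, and that $G>0$.

Let $n\ge3$ and let $V$ have a positive maximum at $\bar t=Te^{-\bar\tau}$. Then $\bar t<T$, $D(\bar t)\ge0$ and
\[
\int_0^{\bar t}D\,ds=\int_{\bar t}^\infty D\,ds=0 .
\]
The function $D$ is negative somewhere in $(0,\bar t)$, since otherwise it would vanish there and $V(\bar t)$ would be zero. By (\ref{cross}) we get $\bar t>t_0$, and $D(t')<0$ for some $t'\in[t_0,\bar t)$.

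On the circle $x=k$, the Cauchy--Schwarz inequality gives $\sqrt{u/T}\ge\sqrt p-\kappa\sqrt{1-p}$, where
\[
\kappa^2=\sum_{l\ge1}\frac{k!\,k^{nl}}{(k+nl)!}.
\]
Since the level $\bar t$ is open, the first consequence is
\begin{equation}\label{one}
\bar\tau<\tau_*,\qquad e^{-\bar\tau/2}\ge\sqrt p-\kappa\sqrt{1-p}.
\end{equation}

Next put $J(t)=\int(u-t)_+^2d\Omega$, and define $J_k$ in the same way from $u_k$. The inequality $V(\bar t)>0$ means that
\begin{equation}\label{gap}
G(1-p^2)\le\Lambda<J_k(\bar t)-J(\bar t).
\end{equation}
The angular mean of $u$ is $\sum p_ju_j\ge pu_k$, so Jensen's inequality gives $J(t)\ge\int(pu_k-t)_+^2d\Omega$. Also
\[
(s-t)_+^2-(ps-t)_+^2\le(1-p^2)\,s\,(s-t)_+ .
\]
Hence $J_k(\bar t)-J(\bar t)\le(1-p^2)T^2\int_0^{\bar\tau}\mu_k\,d\tau$. By (\ref{top}) and (\ref{gap}), the second consequence is
\begin{equation}\label{two}
G<1.914\sqrt k\;T^2\,\bar\tau^{3/2}.
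\end{equation}

All levels above $t'$ are open. By (a), the inequality $D(t')<0$ and the concavity of $\mu_k$, we have for $0\le\tau\le\bar\tau$
\[
D\le E(\tau)\equiv\mu_k(\tau_*)+n(\tau-\tau_*)-\mu_k(\tau).
\]
The function $E$ is convex, nonnegative and zero at $\tau_*$. Take $\tau_1=k/(2n^2)$ and $t_1=Te^{-\tau_1}$. Then (\ref{top}) gives
\[
E(\tau_1)\le\frac{2k\varrho^2}n+n\tau_1-\sqrt{8k\tau_1}<0.561\,\frac kn .
\]
If $\bar t<t_1$, we use $\int_{\bar t}^\infty D\,ds=0$ and bound $E$ by its chord on $[\tau_1,\tau_*]$:
\begin{align*}
J_k(\bar t)-J(\bar t)&=2\int_{\bar t}^\infty(t_1-s)D\,ds\le2\int_{t_*}^{t_1}(t_1-s)E\,ds+J_k(t_1)\\
&\le\frac13\,t_1^2\,E(\tau_1)(\tau_*-\tau_1)^2+\frac8{15}\,\varrho\sqrt{8k}\;T^2\tau_1^{5/2}.
\end{align*}
If $\bar t\ge t_1$, the same bound holds because $J_k(\bar t)\le J_k(t_1)$. The third consequence is therefore
\begin{equation}\label{three}
G(1-p^2)<\bigl(0.573\,e^{-k/n^2}+0.271\bigr)\frac{k^3}{n^5}\,T^2 .
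\end{equation}

\section{Schr\"odinger's mod 2 cat states}

In this section $(n,k)=(2,1)$, $S_1=1+\gamma$ and $\delta=1/300$. We prove that $S\ge S_1+\delta(1-p)$ for every odd state.

\subsection{States far from the one-photon state}

We first show that
\begin{equation}\label{far}
p\le0.65\qquad\Longrightarrow\qquad S>1.581>S_1+\delta .
\end{equation}
Let $\theta=\log2.23$. Consider a function $v$ of one variable made of four pieces:
\begin{itemize}
\item $3se^{1/3-s}$ for $0<s<\frac13$;
\item $\frac s3e^{3-s}$ for $s>3$;
\item $e^{s/2}$ for $0<s<2\theta$, on a separate interval;
\item the constant $e^\theta$ on a further interval of length $\frac83-2\theta$.
\end{itemize}
Its integrals are as follows.
\begin{center}
\begin{tabular}{lccc}
\toprule
piece&$\int v$&$\int v^2$&$\int v\log v$\\
\midrule
first&$3e^{1/3}-4$&$\frac94e^{2/3}-\frac{17}4$&$-0.07864$\\
second&$4/3$&$25/36$&$-1.24597$\\
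third and fourth&$4.82974$&$9.25742$&$3.01746$\\
\midrule
total&$Z=6.34991$&$10.08427$&$1.69285$\\
\bottomrule
\end{tabular}
\end{center}
The first two entries of the last column are
\[
\sum_{j\ge0}\frac{j+1-h_{j+2}}{3^{j+1}(j+2)!}\qquad\text{and}\qquad\frac{e^3E_1(3)-4}3 ,
\]
where $h_j=1+\dots+1/j$ and $E_1$ is the exponential integral, $e^3E_1(3)=0.26208$. With $B=(\frac{14}3-2\theta)e^\theta$, the entries of the third row are $B-2$, $(B-e^\theta)e^\theta-1$ and $B\theta-2e^\theta+2$. The density $w=v/Z$ therefore satisfies
\begin{equation}\label{model}
\int w=1,\qquad\int w^2>\frac14,\qquad-\int w\log w=\log Z-\frac{1.69285}Z>1.581 .
\end{equation}

Let $\nu(t)$ be the measure of $\{w>t\}$, and put $t_2=1/Z$, $t_3=e^\theta/Z$. Above $t_3$ we have $\nu=0$. On $[t_2,t_3)$ we have $0<\nu\le8/3$ and $-t\nu'=2$. Below $t_2$ we have $\nu=s_+-s_-$, where $s_-<\frac13$ and $s_+>3$ solve $3s_-e^{1/3-s_-}=Zt=\frac13s_+e^{3-s_+}$, and
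\[
-t\nu'=\frac1{s_+-1}+\frac1{1-s_-}\le2 .
\]
Note that $s_-=x_-(t/\tilde p)$ with $\tilde p=3e^{1/3}/Z>0.65\ge p$.

We check that $0<\mu<\nu$ implies $\sigma\ge-t\nu'$. Case (a) is clear. In case (b) with $t<t_2$, we have $X\le1-s_-\le\nu/2$, which gives exactly the required bound. For $t\ge t_2$ we have $X\le2/3$ and $\mu\le8/3$, so $\sigma\ge\frac32+\frac12$. In case (c) we have $\sigma\ge1+3/\nu$, which exceeds $2$ for $t\ge t_2$. For $t<t_2$ we use $s_-\le s_+e^{3-s_+}/9\le1/s_+$, and obtain
\[
-t\nu'=1+\frac1{s_+-1}+\frac{s_-}{1-s_-}\le1+\frac3{2s_+}+\frac3{2s_+}\le1+\frac3\nu .
\]

By the comparison principle there is $t_4\in[0,t_3]$ such that $\mu-\nu$ is nonnegative on $(0,t_4)$, negative on $(t_4,t_3)$ and nonnegative above $t_3$. By (\ref{odd2}) and (\ref{model}),
\[
\int(\mu-\nu)\,dt=0,\qquad\int t\,(\mu-\nu)\,dt<0 .
\]
These relations exclude $t_4=0$ and $t_4=t_3$. We now apply the classical sign-change argument \cite{kn}. Let $\ell(t)$ be the increasing affine function that equals $\log t$ at $t_4$ and $t_3$. Then $(\log t-\ell)(\mu-\nu)\le0$ everywhere, so
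\[
\int u\log u\,d\Omega-\int w\log w=\int(\mu-\nu)\log t\,dt\le\int(\mu-\nu)\,\ell\,dt<0 .
\]
This proves (\ref{far}).

\subsection{Variation of the entropy}

For $\lambda>0$ we minimize
\[
\mathcal E=S+\delta p+\lambda\bar N
\]
over odd unit vectors. A minimizer $f$ exists, since a bound on $\bar N$ gives compactness, and $S$ and $\bar N$ are lower semicontinuous by Fatou's lemma. From now on $\mathcal E$ denotes the minimal value. Comparison with $|1\rangle$ gives $S\le S_1+\delta$, so $p>0.65$ by (\ref{far}).

Let $\Pi$ be the projection of $L^2(e^{-x}d\Omega)$ onto entire functions. The first variation gives
\begin{equation}\label{EL}
\lambda\hat Nf=\Pi(f\log u)+\mathcal Ef-\delta c_1z .
\end{equation}
Differentiation under the integral is allowed because $\sqrt s\log s$ is bounded on bounded intervals. For every $j\ge0$ we have
\[
\hat a^j\Pi\varphi=\Pi(\bar z^j\varphi),\qquad u\log^2u\le C_j\bigl[(1+x)u+(1+x)^{-j-2}\bigr].
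\]
Thus, by (\ref{EL}), finiteness of $\int x^{j+1}u\,d\Omega$ implies finiteness of $\int x^{j+2}u\,d\Omega$. So $f$ belongs to the class $\mathcal S$ of vectors with all photon-number moments finite.

By Jensen's formula, the mean of $\log u\le0$ over any circle around the origin is at least $\log(pu_1)$. Hence $\log u$ is a tempered distribution. For $g,h\in\mathcal S$ the function $\bar ghe^{-x}$ is a Schwartz function, and we can define
\begin{align*}
W(g,h)&=-\int\bar gh\,e^{-x}\log u\,d\Omega,\\
A(g,h)&=W(g,h)+\delta\langle g|1\rangle\langle1|h\rangle+\lambda\langle g|\hat N|h\rangle-\mathcal E\langle g|h\rangle .
\end{align*}
Equation (\ref{EL}) says that $A(g,f)=0$ for all $g\in\mathcal S$.

For the second variation, take an odd unit vector $h\in\mathcal S$ orthogonal to $f$. We average the functional at $(f+\epsilon e^{i\phi}h)/\sqrt{1+\epsilon^2}$ over $\phi$. The Fourier series of the logarithm shows that, for $U=|\sqrt r+\sqrt s\,e^{i\phi}|^2$,
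\[
\frac1{2\pi}\int_0^{2\pi}U\log U\,d\phi=(r+s)\log\max(r,s)+2\min(r,s)\ge(r+s)\log r+2\min(r,s).
\]
Take $r=u$ and $s=\epsilon^2|h|^2e^{-x}$. By monotone convergence, $\int\min(r,s)\,d\Omega=\epsilon^2+o(\epsilon^2)$. The average is therefore at most $\mathcal E+\epsilon^2[A(h,h)-1]+o(\epsilon^2)$. Minimality gives $A(h,h)\ge1$, and hence
\begin{equation}\label{stab}
A(h,h)\ge\|h\|^2-|\langle f|h\rangle|^2\qquad\text{for all odd }h\in\mathcal S .
\end{equation}

\subsection{Number of photons in the minimizer}

We apply (\ref{stab}) to $\hat a\xi$ and $\hat a^\dagger\xi$, where $\xi=\hat af=f'$ is even and $\|\xi\|^2=\bar N$. Since $\partial\log u=f'/f-\bar z$, integration by parts gives
\[
W(g,\xi)-W(\hat a^\dagger g,f)=\int\bar gf\,e^{-x}\,\partial\log u\,d\Omega=0 .
\]
Together with $A(\hat a^\dagger g,f)=0$, this yields $A(g,\xi)=-\delta c_1\langle g|0\rangle-\lambda\langle g|\xi\rangle$. In particular,
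\begin{equation}\label{ker}
A\bigl((2\hat N+1)\xi,\xi\bigr)\le-\delta p-\lambda\bar N .
\end{equation}

For a Hermitian form $F$ put
\[
\mathcal D(F)=F(\hat a\xi,\hat a\xi)+F(\hat a^\dagger\xi,\hat a^\dagger\xi)-\mathrm{Re}\,F\bigl((2\hat N+1)\xi,\xi\bigr).
\]
For the forms of the operators $1$, $\hat N$ and $|1\rangle\langle1|$, it equals $0$, $\bar N$ and $p+6p_3$, respectively. Let $z_i$ be the zeros of $f$, one of which is the origin. Then
\[
\mathcal D(W)=-\int\partial\bar\partial\bigl(|\xi|^2e^{-x}\bigr)\log u\,d\Omega=\bar N-\sum_i|f'(z_i)|^2e^{-|z_i|^2}\le\bar N-p .
\]
Adding these terms and using (\ref{ker}), we find
\[
A(\hat a^2f,\hat a^2f)+A(\hat Nf,\hat Nf)\le\bar N-p+6\delta p_3 .
\]
By (\ref{stab}) it follows that
\begin{equation}\label{K}
K\equiv2\langle\hat N(\hat N-1)\rangle+p-\bar N^2-|\langle\hat a^2\rangle|^2\le6\delta p_3 .
\end{equation}

To estimate $K$ from below, put $R=\sum_{j\ge5}j(j-1)p_j$. The Cauchy--Schwarz inequality gives
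\begin{gather*}
(\bar N-1)^2\le(1-p)\langle(\hat N-1)^2\rangle,\\
|\langle\hat a^2\rangle|^2\le\Bigl(\sqrt{6pp_3}+\sqrt{(1-p)R}\Bigr)^2\le\frac{3+p}4\Bigl(6p_3+\frac43R\Bigr).
\end{gather*}
Therefore, for $p\ge0.65$,
\[
K\ge\frac{5p-3}2\,p_3+\sum_{j\ge5}\Bigl[\frac{2p}3(j-1)^2-\Bigl(1+\frac p3\Bigr)(j-1)-1\Bigr]p_j\ge\frac{p_3}8+\sum_{j\ge5}p_j .
\]
Since $6\delta<1/8$, inequality (\ref{K}) forces $p=1$. So the minimizer is $|1\rangle$ for every $\lambda>0$. Letting $\lambda\to0$ proves (\ref{main}) for odd states with $\bar N<\infty$.

A general $f$ with $S<\infty$ is the limit, as $r\uparrow1$, of the normalized functions $f(rz)$, which have finite $\bar N$. Up to dilation and normalization, their Husimi functions are $ue^{-(r^{-2}-1)x}\le u$. The function $-s\log s$ increases on $[0,1/e]$, and $u\le1/e$ outside a compact set. Their entropies thus tend to $S$ by dominated convergence, which completes the case $(2,1)$.

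\section{Trinity and quartet states}

We prove (\ref{Vneg}) in the highest sectors of the mod $3$ and mod $4$ symmetries, where all three consequences from Section 3.3 are used. The constants are the following.
\begin{center}
\begin{tabular}{ccccc}
\toprule
$(n,k)$&$G$&$T$&$G/T^2$&$\kappa^2$\\
\midrule
$(3,2)$&$21/1024$&$2e^{-2}$&$0.2799$&$0.1365$\\
$(4,3)$&$15/512$&$\frac92e^{-3}$&$0.5837$&$0.0974$\\
\bottomrule
\end{tabular}
\end{center}
In both cases the right side of (\ref{three}) is less than $0.0241\,T^2$, while $G>0.279\,T^2$. Hence $p>0.955$. Since $\kappa<0.37$, inequality (\ref{one}) gives $\bar\tau<0.214$. Then (\ref{two}) requires $G/T^2<0.269$ for $k=2$ and $G/T^2<0.329$ for $k=3$. Both contradict the table, so (\ref{Vneg}) holds in these two sectors.

\section{Kaleidoscope of quantum coherent states}

\subsection{Arbitrary mod $n$ symmetry}

Let $n\ge3$ and $k\ge1$. By (\ref{top}), (\ref{one}) and (\ref{two}), a failure of (\ref{Vneg}) would imply
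\begin{equation}\label{crit}
G<6.46\,\frac{k^2T^2}{n^3}.
\end{equation}
The left side increases with $n$ and the right side decreases. For each $k$ it is thus enough to disprove (\ref{crit}) at the smallest $n$ not treated in Section 5. For $k\le4$ the values are as follows.
\begin{center}
\begin{tabular}{lcccc}
\toprule
$(n,k)$&$(3,1)$&$(4,2)$&$(5,3)$&$(5,4)$\\
\midrule
$G$&$0.0820$&$0.0586$&$0.0495$&$0.0323$\\
$6.46\,k^2T^2/n^3$&$0.0324$&$0.0296$&$0.0233$&$0.0316$\\
\bottomrule
\end{tabular}
\end{center}
For $k\ge5$ and $n=k+1$ we use the Wallis and Stirling bounds
\[
\frac1{\sqrt{\pi(j+1/2)}}\le4^{-j}\binom{2j}j\le\frac1{\sqrt{\pi j}},\qquad T\le\frac1{\sqrt{2\pi k}} .
\]
The ratio $r_k=\binom{4k+2}k\big/\binom{4k+2}{2k+1}$ satisfies
\[
r_5<0.0374,\qquad\frac{r_{k+1}}{r_k}=\frac{4(2k+3)^2}{3(3k+4)(3k+5)}<1 .
\]
Hence $P_2/P_0\le(1+2r_k)/\sqrt2<0.76$, and
\[
G>\frac{0.067}{\sqrt{k+1/2}},\qquad 6.46\,\frac{k^2T^2}{n^3}\le\frac{1.03\,k}{(k+1)^3}<\frac{0.059}{\sqrt{k+1/2}} .
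\]
So (\ref{crit}) never holds, and (\ref{Vneg}) is proved for all $n\ge3$, $k\ge1$.

For $k=0$ and any $n\ge2$, inequality (\ref{Vneg}) follows from the theorem of Lieb and Solovej \cite{ls}. It states that $\int\Phi(u)\,d\Omega\le\int\Phi(u_0)\,d\Omega$ for every state and every convex $\Phi$ with $\Phi(0)=0$. In this case $T=P_0=1$ and $P_2\le1/2$. Together with the values above, this shows that
\begin{equation}\label{unif}
P_2\le0.9\,P_0,\qquad P_0\ge T\qquad\text{for all }(n,k)\ne(2,1).
\end{equation}

\subsection{Wehrl and R\'enyi entropies}

Let $(n,k)\ne(2,1)$. Two integrations by parts give
\[
S_k-S=\int_0^\infty D(t)\log t\,dt=\frac12\int_0^\infty\frac{V(t)}{t^2}\,dt .
\]
The boundary terms at $t=0$ vanish, because $V'(0)=0$, and because $|\log t|\int\min(u,t)\,d\Omega\to0$ by dominated convergence when $S<\infty$. We have $V\le0$ everywhere and $V\le-\Lambda$ for $t\ge T$. Using (\ref{second}) and (\ref{unif}), we arrive at
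\[
S-S_k\ge\frac\Lambda{2T}\ge\frac{P_0-P_2}{4T}\,(1-p^2)\ge\frac{1-p}{40}.
\]
Together with Section 4, this completes the proof of (\ref{main}).

By scaling, $s^r$ is a positive multiple of $\int_0^\infty\Phi_t(s)\,t^{r-3}dt$ for $1<r<2$, and of $\int_0^\infty[2ts-\Phi_t(s)]\,t^{r-3}dt$ for $0<r<1$. Both integrands are nonnegative. Thus (\ref{Vneg}) and Tonelli's theorem give (\ref{renyi}) for $r<2$, and the case $r=2$ is (\ref{second}).

\subsection{Uncertainty relations for kaleidoscope states}

For any state in $\mathcal H_k$, positivity of relative entropy gives
\[
S\le-\int u\log u_k\,d\Omega=\log k!+\bar N+1-k\sum_jp_j\psi(j+1)\le S_k+\bar N-k .
\]
For $n\ge3$ the symmetry forces $\langle\hat a\rangle=\langle\hat a^2\rangle=0$, so that $\Delta\hat q\,\Delta\hat p=\hbar(\bar N+\frac12)$. Consequently
\[
\frac{\Delta\hat q\,\Delta\hat p}\hbar-\Bigl(k+\frac12\Bigr)\ \ge\ S-S_k\ \ge\ \frac{1-p}{40}.
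\]
The entropic relation thus refines the elementary bound $\Delta\hat q\,\Delta\hat p\ge\hbar(k+\frac12)$, whose right side is the small-amplitude limit found in \cite{kp}.

In the notation of \cite{kp}, let ${}_ke^x=\sum_lx^{k+nl}/(k+nl)!$, with the index $k-1$ read modulo $n$. The kaleidoscope state $|k\rangle_\alpha$ has $f(z)={}_ke^{\alpha z}/\sqrt{{}_ke^{|\alpha|^2}}$. For all $n\ge2$ its entropy satisfies
\[
\frac1{300}\left(1-\frac{|\alpha|^{2k}}{k!\;{}_ke^{|\alpha|^2}}\right)\ \le\ S-S_k\ \le\ |\alpha|^2\,\frac{{}_{k-1}e^{|\alpha|^2}}{{}_ke^{|\alpha|^2}}-k .
\]
Both sides are of order $|\alpha|^{2n}$ as $\alpha\to0$. Hence the first power of the infidelity in (\ref{main}) is optimal.

For $k\ge1$ and $|\alpha|^2=k$, the Husimi function of $|k\rangle_\alpha$ takes the value $e^{-k}\,{}_ke^k>T$. So (\ref{renyi}) fails for large $r$, and the result cannot be extended to all convex functionals. We have not determined the best constant in (\ref{main}), nor whether (\ref{renyi}) holds for odd states when $r<2$.

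\end{document}
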